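\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cf}{\mathcal{F}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\av}{\mathfrak{a}_v}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Ol}{\Omega^1(\log E)}
\newcommand{\Ot}{\Omega^2(\log E)}
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\medskip}
\newcommand{\pp}{\par\medskip\noindent}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\bf The Lipman--Zariski Conjecture for Elliptic Surface Singularities}

\sect{1.\ Introduction.}

Let $(X,p)$ be a germ of a normal complex surface, with local ring $(\co,\mm)$ and module of derivations $\Der\co$. The Lipman--Zariski conjecture \cite{Li} is the assertion that a variety with locally free tangent sheaf is smooth. For our germ it says that $\Der\co$ is not free if $p$ is a singular point.

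The assertion was proved for hypersurfaces by Scheja and Storch \cite{SS}, for graded rings by Hochster \cite{Ho}, for local complete intersections by K\"allstr\"om \cite{Ka}, and for log canonical singularities by Druel \cite{Dr} and by Graf and Kov\'acs \cite{GK}. It also holds when the singular locus has codimension at least three \cite{SvS,Fl}. So surfaces are the critical case.

For surfaces, progress has been measured by the geometric genus. Let $\pi:M\to X$ be the minimal good resolution and $E$ the reduced exceptional divisor. Put $p_g=h^1(\co_M)$, let $g$ be the sum of the genera of the components of $E$, and let $b$ be the first Betti number of the dual graph. Then $p_g-g-b\geq0$. The case $p_g-g-b=0$ follows from the work of van Straten and Steenbrink \cite{SvS}. Graf \cite{Gr} proved the conjecture for $p_g-g-b\leq1$, and Bergner and Graf \cite{BG} for $p_g-g-b\leq2$.

Surface singularities are also ordered by a topological invariant, the arithmetic genus
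$$p_a=1-\min_{L>0}\chi(L),$$
where $L$ runs over the positive cycles supported on $E$. The rational singularities are those with $p_a=0$ \cite{Ar}. The next class, $p_a=1$, consists of the elliptic singularities of Wagreich \cite{Wag}. In this class both $p_g-g-b$ and the embedding dimension are unbounded, and the results above do not cover it. We settle the conjecture for the whole class.

\pp{\bf Theorem A.}\ {\em If $(X,p)$ is an elliptic singularity, then $\Der\co$ is not free.}

\pp More generally, freeness imposes two inequalities on the resolution graph. Neither of them involves $p_g$.

\pp{\bf Theorem B.}\ {\em If $(X,p)$ is singular and $\Der\co$ is free, then}
$$2p_a\geq g+2b+3.$$

\pp Let $K$ be the canonical class of $M$ and $K+E=P+N$ the local Zariski decomposition. The number $\vol(X,p)=-P^2$ is Wahl's characteristic number of the link \cite{W90}.

\pp{\bf Theorem C.}\ {\em If $(X,p)$ is singular and $\Der\co$ is free, then}
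$$\vol(X,p)\geq 4b+8.$$

\pp{\bf Examples.}\ Fix $e\geq5$ and $m\geq2$. Take a rational curve $C$ with one ordinary cusp and $C^2=-e$. At each of $e$ distinct smooth points of $C$ attach a chain of $m$ smooth rational $(-2)$--curves. The fundamental cycle $Z$ is reduced, with $Z^2=-e$ and $\chi(Z)=0$, so this configuration is elliptic \cite{La77}. Its anticanonical cycle is integral: the coefficient is $m+1$ on $C$, and $m,m-1,\ldots,1$ along each chain.

By Popescu-Pampu \cite{PP}, every numerically Gorenstein topological type, hence this one, is realized by a Gorenstein singularity. The link is a rational homology sphere and the elliptic sequence has length $m+1$. By N\'emethi \cite[Theorems C and D]{Ne}, every Gorenstein realization therefore has $p_g=m+1$, and its multiplicity and embedding dimension both equal $e$.

Such a germ is not a complete intersection, because $e<2^{e-2}$. It is not weighted homogeneous, because its minimal good graph has two nodes. It has $p_g-g-b=m+1\geq3$, so in particular it is not log canonical. Thus none of the cases of the conjecture recalled above applies, while Theorem A does.

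\pp All three theorems follow from one formula, valid on every normal surface singularity. Let $v\in\Der\co$ have no zero on $X\setminus\{p\}$. It lifts to a section of $T_M(-\log E)$. Let $D_v\geq0$ be the divisorial part of the zero scheme of this section. Let $n_v\geq0$ be the length of the (finite) zero scheme of the induced section of $T_M(-\log E)(-D_v)$. Consider the ideal
$$\av=\{\eta(v)\ :\ \eta\ \mbox{a holomorphic one--form on}\ X\setminus\{p\}\}\subset\co.$$

\pp{\bf Theorem D.}\ {\em For every normal surface singularity there are integers $\alpha,\varepsilon\geq0$ (defined in Section 3) such that, for every $v$ as above,}
$$\dim\co/\av=\chi(D_v)+\chi(D_v+E)+n_v+g+2b+\alpha+\varepsilon.$$

\pp If $v$ belongs to a basis of $\Der\co$, the left hand side is zero, and we show that $\alpha\geq1$. Hence one of the two cycles has negative Euler characteristic, which cannot happen on an elliptic graph.

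Several tools are borrowed. The injectivity statement (3.1) is due to van Straten and Steenbrink \cite{SvS}, and it also underlies \cite{Gr,BG}. The numbers $\alpha$ and $\varepsilon$ are variants of the invariants studied by Wahl in \cite{W85}. The local Euler characteristic of (2.4) is also Wahl's \cite{W93}. We include proofs of the facts we need about them. The new step is to compute this Euler characteristic for $\Ol$ a second time, from the Koszul sequence of a vector field. The geometric genus cancels when the two computations are compared.

We do not decide the conjecture for arbitrary graphs. Remark 6.3 records what the argument leaves undecided when $p_a=2$.

\pp{\bf Terminology:}\ ``Elliptic'' always means $p_a=1$; such singularities are also called weakly elliptic. A ``singularity'' is never a smooth germ. A resolution is good if $E$ has simple normal crossings.

\sect{2.\ Preliminaries.}

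\noindent 2.1.\ Fix a normal surface singularity $(X,p)$. We take a small contractible Stein representative, so that $M$ deformation retracts onto $E=\bigcup_{i=1}^rE_i$. We identify $U=M\setminus E$ with $X\setminus\{p\}$. The finite dimensional spaces below do not change when $X$ is shrunk.

For a cycle $L$ put $\chi(L)=-L(L+K)/2$. For $L\geq0$ this equals $\chi(\co_L)$. In particular
$$\chi(E)=1-g-b.$$

\pp 2.2.\ We use the following standard facts (cf.\ \cite{La72}). The intersection form on $E$ is negative definite. Coherent sheaves on $M$ have finite dimensional $H^1$ and no higher cohomology. Moreover
$$H^1(\co_M(K))=0,\qquad \dim H^0(U,\Omega^2)/H^0(M,\Omega^2)=p_g.$$
If $\cf$ is locally free, then $H^0(M,\cf)$ has finite codimension in $H^0(U,\cf)$, and sections of $\cf$ over $U$ are meromorphic along $E$.

Since $h^0(\co_E)=1$ and $h^1(\co_E)=h^0(\omega_E)=g+b$, the exact sequences
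$$0\to\co_M(-E)\to\co_M\to\co_E\to0,\qquad 0\to\Omega^2_M\to\Ot\to\omega_E\to0$$
give
\begin{equation}
h^1(\co_M(-E))=\dim H^0(U,\Omega^2)/H^0(M,\Ot)=p_g-g-b.\tag{2.3}
\end{equation}

\pp 2.4.\ {\bf The local Euler characteristic.}\ For a torsion free coherent sheaf $\cf$ on $M$ which is locally free on $U$, set
$$q(\cf)=\dim H^0(U,\cf)/H^0(M,\cf),\qquad \lambda(\cf)=q(\cf)+h^1(\cf).$$
By normality and (2.2), $\lambda(\co_M)=\lambda(\co_M(K))=p_g$. If $\cf'\subset\cf$ and $\cf/\cf'$ is supported on $E$, the long exact sequence gives
$$\lambda(\cf')=\lambda(\cf)+\chi(\cf/\cf').$$

\pp 2.5.\ {\bf Lemma.}\ {\em Let $L\geq0$ be a cycle, and let $\mathcal{I}\subset\co_M$ be the ideal of a finite subscheme of length $n$ supported on $E$. Then}
$$\lambda(\mathcal{I}\co_M(-L))=p_g+\chi(L)+n,\qquad \lambda(\co_M(K+L))=p_g+\chi(L).$$
{\em Proof.}\ The quotient $\co_M/\mathcal{I}\co_M(-L)$ has Euler characteristic $\chi(L)+n$. The quotient $\co_M(K+L)/\co_M(K)=\omega_L$ has Euler characteristic $-\chi(L)$, by Serre duality. Apply (2.4). \ $\Box$

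\pp 2.6.\ {\bf Vector fields.}\ Every $v\in\Der\co$ lifts to a holomorphic section of $T_M(-\log E)$ (cf.\ \cite[\S4]{GKK}). Indeed, the local flow of $v$ fixes the singular point $p$. By the uniqueness of the minimal good resolution it lifts to $M$, and the lifted flow preserves $E$.

\pp 2.7.\ {\bf De Rham complexes.}\ We need two standard local facts about a normal crossing divisor \cite{De,EV}.

(a)\ The inclusion of $\Omega^\bullet(\log E)$ in the complex $\Omega^\bullet(*E)$ of forms with arbitrary poles along $E$ is a quasi--isomorphism.

(b)\ The complex $\Omega^\bullet(\log E)(-E)$ is a resolution of $j_!\mathbb{C}_U$, where $j:U\to M$ is the inclusion.

\sect{3.\ Logarithmic one--forms.}

In this section we bound the two summands of $\lambda(\Ol)$.

\pp 3.1.\ {\bf Lemma}\ (cf.\ \cite{SvS}). {\em Exterior differentiation induces an injection}
$$\bar d:\ \frac{H^0(U,\Omega^1)}{H^0(M,\Ol)}\longrightarrow\frac{H^0(U,\Omega^2)}{H^0(M,\Ot)}.$$
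{\em Proof.}\ Put $\mathcal{P}^k=\Omega^k(*E)/\Omega^k(\log E)$. By (2.7.a) the sequence of sheaves
$$0\to\mathcal{P}^0\to\mathcal{P}^1\to\mathcal{P}^2\to0$$
is exact. The source and the target of $\bar d$ embed in $H^0(\mathcal{P}^1)$ and $H^0(\mathcal{P}^2)$. So it is enough to show that $H^0(\mathcal{P}^0)=0$.

Since $E$ is compact, $H^0(\mathcal{P}^0)$ is the union of the spaces $H^0(\co_L(L))$ with $L>0$. The Serre dual of such a space is $H^1(\co_L(K))$. This is a quotient of $H^1(\co_M(K))=0$. \ $\Box$

\pp 3.2.\ {\bf Lemma}\ (cf.\ \cite{W85}). \ $h^1(\Ol)\leq p_g-b$.

\pp{\em Proof.}\ By (2.7.b), the spectral sequence with
$$E_1^{k,l}=H^l(M,\Omega^k(\log E)(-E))$$
converges to $H^*(M,E;\mathbb{C})=0$. Its terms vanish unless $0\leq k\leq2$ and $0\leq l\leq1$. Hence $E_2^{1,1}=E_\infty^{1,1}=0$. Also $E_1^{2,1}=H^1(\co_M(K))=0$. Therefore $E_1^{0,1}\to E_1^{1,1}$ is onto, and by (2.3)
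$$h^1(\Ol(-E))\leq p_g-g-b.$$
The restriction sequence
$$0\to\Ol(-E)\to\Omega^1_M\to\textstyle\bigoplus_i\Omega^1_{E_i}\to0$$
then gives $h^1(\Omega^1_M)\leq p_g-g-b+r$. Now consider the residue sequence
$$0\to\Omega^1_M\to\Ol\to\textstyle\bigoplus_i\co_{E_i}\to0.$$
Up to a non-zero constant, its connecting map $\mathbb{C}^r\to H^1(\Omega^1_M)$ sends the $i$--th basis vector to the Chern class of $\co_M(E_i)$. Its composite with the restriction to $\bigoplus_iH^1(\Omega^1_{E_i})$ is thus a non-zero multiple of the intersection matrix. So the connecting map is injective, and
$$h^1(\Ol)=h^1(\Omega^1_M)-r+g\leq p_g-b.\quad\Box$$

\pp 3.3.\ {\bf Definition.}\ {\em Set}
$$\alpha=\dim\operatorname{coker}\bar d,\qquad\varepsilon=p_g-b-h^1(\Ol).$$
Both numbers are non-negative. By (2.3) and (3.1) we have $q(\Ol)=p_g-g-b-\alpha$. Hence
\begin{equation}
\lambda(\Ol)=2p_g-g-2b-\alpha-\varepsilon.\tag{3.4}
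\end{equation}

\sect{4.\ The two cycles of a vector field.}

\noindent 4.1.\ {\bf Proof of Theorem D.}\ Write $D=D_v$. By (2.6), $v$ gives a section of the rank two bundle $T_M(-\log E)(-D)$. Its zero scheme is finite, of length $n_v$, and lies on $E$. Let $\mathcal{I}$ be the ideal of this scheme. Locally the two components of the section form a regular sequence or generate the unit ideal, so its Koszul complex is exact. After twisting by $\co_M(-D)$ this complex reads
\begin{equation}
0\to\cf_1\stackrel{\iota_v}{\longrightarrow}\Ol\stackrel{\iota_v}{\longrightarrow}\cf_2\to0,\tag{4.2}
\end{equation}
where $\iota_v$ is contraction with $v$ and
$$\cf_1=\Ot(D)=\co_M(K+E+D),\qquad\cf_2=\mathcal{I}\co_M(-D).$$

Let $B$ be the image of $H^0(M,\Ol)$ in $H^0(M,\cf_2)$, and let $\delta$ be its codimension. The long exact sequence of (4.2) gives
$$h^1(\Ol)=h^1(\cf_1)+h^1(\cf_2)-\delta.$$
Next compare the sections over $M$ with the sections over $U$. We have two exact sequences, the first contained term by term in the second:
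$$0\to H^0(M,\cf_1)\to H^0(M,\Ol)\to B\to0,$$
$$0\to H^0(U,\cf_1)\to H^0(U,\Omega^1)\to\av\to0.$$
Thus $q(\Ol)=q(\cf_1)+\dim\av/B$. The codimension of $B$ in $H^0(U,\co_U)=H^0(U,\cf_2)$ is $q(\cf_2)+\delta$. Therefore
$$q(\Ol)=q(\cf_1)+q(\cf_2)+\delta-\dim\co/\av.$$
Add the formulas for $h^1$ and $q$, and apply (2.5):
\begin{align*}
\lambda(\Ol)&=\lambda(\cf_1)+\lambda(\cf_2)-\dim\co/\av\\
&=2p_g+\chi(D+E)+\chi(D)+n_v-\dim\co/\av.
\end{align*}
Comparison with (3.4) proves the theorem. \ $\Box$

\pp 4.3.\ {\bf Example.}\ Let $X=\{x^2+y^3+z^7=0\}$. Here $E$ consists of a $(-1)$--curve $E_0$ which meets three curves $E_1,E_2,E_3$ of self--intersections $-2,-3,-7$, and $g=b=0$.

The Euler field has $D_v=0$ and $\av\supset\mm$. Since $\chi(E)=1$, Theorem D forces $\alpha=\varepsilon=0$.

Now take $v=3y^2\partial_x-2x\partial_y$. The Gorenstein form, as a section of $\Ot$, has polar divisor $E_0$. Its contraction with $v$ is a constant multiple of $dz$. As a section of $\Ol$, the form $dz$ vanishes on $6E_0+3E_1+2E_2+E_3$ and has no further zeros. Hence
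$$D_v=7E_0+3E_1+2E_2+E_3,\qquad n_v=0,\qquad\chi(D_v)=\chi(D_v+E)=1.$$
The formula predicts $\dim\co/\av=2$. Indeed, $H^0(U,\Omega^1)$ is generated by $dx,dy,dz$ and the contraction of the Gorenstein form with the Euler field, so $\av=(x,y^2,z)$.

\sect{5.\ Free modules of derivations.}

In this section and the next, $(X,p)$ is singular and $\Der\co$ is free, with basis $v,w$. After shrinking $X$, these two fields form a frame of the tangent bundle of $U$.

The dual frame contains a one--form $\eta$ with $\eta(v)=1$. Hence $\av=\co$, and Theorem D becomes
\begin{equation}
\chi(D_v)+\chi(D_v+E)+n_v+g+2b+\alpha+\varepsilon=0.\tag{5.1}
\end{equation}
The same identity holds for $w$.

\pp 5.2.\ {\bf Lemma.}\ {\em The cycles $D_v$ and $D_w$ are non-zero.}

\pp{\em Proof.}\ If $D_v=0$, then the left hand side of (5.1) is at least $\chi(E)+g+2b=1+b>0$. The same applies to $w$. \ $\Box$

\pp Let $\theta$ be the two--form on $U$ with $\theta(v,w)=1$. It freely generates $H^0(U,\Omega^2)$. The section $v\wedge w$ of $\co_M(-K-E)$ vanishes on a cycle $W$ supported on $E$, and
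\begin{equation}
W\geq D_v+D_w>0,\qquad W\sim-(K+E).\tag{5.3}
\end{equation}
As a section of $\Ot$, the form $\theta$ has polar divisor $W$ and no zeros.

\pp 5.4.\ {\bf Proposition.}\ $\alpha\geq1$.

\pp{\em Proof.}\ We show that $H^0(M,\Ot)$ and $dH^0(U,\Omega^1)$ are both contained in $\mm\theta$. Then the class of $\theta$ is not in the image of $\bar d$.

A function which vanishes on one component of $E$ belongs to $\mm$. Since $W>0$, we get
$$H^0(M,\Ot)=H^0(\co_M(-W))\,\theta\subset\mm\theta.$$

Every one--form on $U$ equals $\iota_u\theta$ for some $u=f_1v+f_2w$ with $f_1,f_2\in\co$. Define $\dv u\in\co$ by $d\iota_u\theta=(\dv u)\theta$. Then
$$\dv u=v(f_1)+f_1\dv v+w(f_2)+f_2\dv w.$$
By (5.2) there is a component $E_i$ whose multiplicity $k$ in $D_v$ is positive. Near a general point of $E_i$ choose coordinates with $E_i=\{x=0\}$, and write
$$v=x^k(A\,x\partial_x+A'\partial_y),\qquad\theta=x^{-l}\varphi\,\frac{dx}{x}\wedge dy,$$
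where $A,A'$ are holomorphic and $\varphi$ is a unit. Then $v(f_1)$ is divisible by $x^k$, and so is
$$\dv v=x^k\Big((k-l)A+\frac{x\partial_x(\varphi A)+\partial_y(\varphi A')}{\varphi}\Big).$$
Hence $v(f_1)$ and $\dv v$ lie in $\mm$. The same argument on a component of $D_w$ treats the other two terms. Thus $\dv u\in\mm$. \ $\Box$

\pp 5.5.\ {\bf Proof of Theorems A and B.}\ By (5.2) both $D_v$ and $D_v+E$ are positive cycles. So each has Euler characteristic at least $1-p_a$. Now (5.1) and (5.4) give
$$0\geq2(1-p_a)+g+2b+1.$$
This is Theorem B. In particular $p_a\geq2$, which proves Theorem A. \ $\Box$

\sect{6.\ The volume.}

We keep the assumptions of Section 5. Write $D=D_v$ and $F=W-D$. By (5.3), $-K\sim D+F+E$. Hence
$$2\chi(D)=D(F+E),\qquad2\chi(D+E)=(D+E)F,\qquad2\chi(E)=E(D+F).$$
It follows that $\chi(D)+\chi(D+E)=DF+\chi(E)$. Together with (5.1) and (5.4), this gives
\begin{equation}
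DF=-(1+b+n_v+\alpha+\varepsilon)\leq-(b+2).\tag{6.1}
\end{equation}

\pp 6.2.\ {\bf Proof of Theorem C.}\ A twig is a chain $G_1,\ldots,G_s$ of rational components of $E$ such that $G_1$ meets the rest of $E$ in one point, and each of $G_2,\ldots,G_s$ meets the rest of $E$ in two points. By Theorem B the singularity is not rational. So it is not a quotient singularity, and its maximal twigs are pairwise disjoint.

Let $V$ be the $\mathbb{Q}$--span of the curves lying on twigs. Decompose each rational cycle as $L=L'+L''$, with $L'\in V^\perp$ and $L''\in V$. For a non-quotient singularity, the negative part $N$ of $K+E$ is the element of $V$ which has the same intersection numbers as $K+E$ with all curves on twigs \cite{W90}. Thus $P=-W'$ numerically. By negative definiteness,
$$4D'F'=(W')^2-(D'-F')^2\geq P^2.$$

We claim that $D''F''\geq0$. Fix a maximal twig $G_1,\ldots,G_s$. Let $d_j>0$ be the determinant of the matrix $(-G_iG_{i'})_{i,i'\leq j}$, and put $d_0=1$, $d_{-1}=0$. Then $d_j=-G_j^2d_{j-1}-d_{j-2}$. Set
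$$u_j=\sum_{i=1}^jd_{i-1}G_i\qquad(1\leq j\leq s).$$
The recursion gives $u_jG_i=0$ for $i<j$, and $u_jG_j=-d_j$. So the $u_j$ form an orthogonal basis of the span of the twig, with $u_j^2=-d_{j-1}d_j$.

By adjunction $WG_1=1$, and $WG_i=0$ for $i\geq2$. Hence $Wu_j=1$ for every $j$. Put $y_j=Du_j$, which is an integer. Then $Fu_j=1-y_j$, and the contribution of the twig to $D''F''$ is
$$\sum_{j=1}^s\frac{(Du_j)(Fu_j)}{u_j^2}=\sum_{j=1}^s\frac{y_j(y_j-1)}{d_{j-1}d_j}\geq0.$$
This proves the claim. Consequently
$$P^2\leq4D'F'\leq4DF\leq-4(b+2),$$
where the last step is (6.1). \ $\Box$

\pp 6.3.\ {\bf Remark.}\ Theorem B also proves the conjecture for all singularities with $p_a\leq b+1$, for example when $p_a=2$ and the dual graph is not a tree. If $p_a=2$ and $b=0$, then (5.1) shows that a counterexample would satisfy
$$\alpha\geq1,\qquad n_v+g+\alpha+\varepsilon\leq2$$
for every member $v$ of a basis of $\Der\co$. We have not excluded these remaining cases.

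\end{document}
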